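\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prob}{Prob}

\title{Multi-marginal couplings for quantum isometries\\ of compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a compact quantum group acts isometrically on a compact metric space, each of its states sends points to probability measures. Chirvasitu proved that the images of two points can be coupled so as to preserve their distance almost surely. We find the exact range of this theorem for finite configurations, where the distances along the edges of a graph $H$ are to be preserved and the marginals are prescribed on a set $W$ of vertices.

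Such couplings exist for all actions and all states if and only if $H$ stays planar when a new vertex is joined to $W$, and has no triangle minor rooted in $W$. For idempotent states the first condition alone is necessary and sufficient, and for the Haar state the criterion is planarity of $H$. When all marginals are prescribed, the three classes are the trees, the outerplanar graphs and the planar graphs.
\end{abstract}

\tableofcontents

\section*{Introduction}

The compact quantum groups of Woronowicz \cite{Wor87} can act in non-classical ways on ordinary spaces, as Wang showed for finite sets \cite{Wan98}. Banica defined what it means for such an action to preserve a metric on a finite set \cite{Ban05}, and Goswami extended the definition to compact metric spaces \cite{Gos15}. Following \cite{Chi15}, we call these actions (D)-isometric.

A state $\psi$ of the acting quantum group plays the role of a random isometry of $(X,d)$: it sends a point $x$ to a probability measure $x\triangleleft\psi$. For an ordinary group these measures have an obvious joint law, under which all distances are preserved. For a quantum group no joint law is given. The main theorem of Chirvasitu's paper \cite[Theorem 3.1]{Chi15} supplies one for any two points: $x\triangleleft\psi$ and $y\triangleleft\psi$ have a coupling supported on the pairs at distance $d(x,y)$. The case of finite $X$ is due to Quaegebeur and Sabbe \cite{QS12}. The theorem implies that states contract all Wasserstein distances, and it is one of the tools in the rigidity theorem of \cite{Chi16}.

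This paper asks how much more of the geometry of $X$ a single coupling can preserve. A \emph{rooted graph} $(H,W)$ is a finite connected simple graph $H=(V,E)$ with a non-empty set $W\subseteq V$ of roots. Given a configuration $x=(x_v)\in X^V$ and a state $\psi$, an \emph{$(H,W)$-coupling} is a random configuration $z\in X^V$ such that
\[
 d(z_v,z_w)=d(x_v,x_w)\ \text{ almost surely for }vw\in E,
 \qquad z_w\text{ has law }x_w\triangleleft\psi\ \text{ for }w\in W.
\]
Chirvasitu's theorem is the case of a single edge with both ends as roots.

Write $H^W$ for $H$ together with a new vertex $\infty$ joined to every root. A \emph{rooted triangle} consists of three disjoint, connected, pairwise adjacent sets of vertices of $H$, each containing a root. The answer, proved as Theorem~\ref{th.main}, is as follows.

\begin{theoremN}
An $(H,W)$-coupling exists for every (D)-isometric action, every configuration, and
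\begin{enumerate}
\item[(a)] the Haar state, if and only if $H$ is planar;
\item[(b)] every idempotent state, if and only if $H^W$ is planar;
\item[(c)] every state, if and only if $H^W$ is planar and $(H,W)$ has no rooted triangle.
\end{enumerate}
\end{theoremN}

Part (c) strengthens the theorem of \cite{Chi15} under the same hypotheses, already for two marginals. Suppose that $x,y$ are the ends of an edge in a planar graph whose vertices are placed in $X$. Then the coupling can be chosen so that almost every pair $(x',y')$ extends to a placement of the whole graph with the same edge lengths.

For $W=V$ the three conditions say that $H$ is planar, outerplanar, and a tree, respectively. In particular the most direct generalization of the two-point theorem, to three points with all three distances preserved, is false. We give a counterexample on a space with sixteen points (Proposition~\ref{pr.three}). For tracial states, however, that generalization is true, and so is its analogue for every cycle (Theorem~\ref{th.trace}). We do not determine the exact range for tracial states.

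Planarity has a known place in this subject. Man\v{c}inska and Roberson \cite{MR20} described the intertwiners of the quantum automorphism group of a finite graph by planar homomorphism counts; see \cite{CY22} for weighted versions. Theorem~\ref{th.planar} below adapts the easier half of their description to compact metric spaces. For finite $X$, the existence statement in (a) is a short consequence of their work. Our non-planar counterexamples use Arkhipov's theorem on magic games \cite{Ark12}, turned into metric spaces in the manner of \cite{AMRSSV19,RS22}. Related comparisons of quantum and classical symmetries of finite graphs appear in \cite{RS20,BCGS26}.

Section~\ref{se.prel} fixes notation and collects auxiliary results. Section~\ref{se.planar} proves that partition functions of planar graphs are invariant. Section~\ref{se.main} constructs the couplings, and Section~\ref{se.ex} gives the examples showing that the conditions are necessary.

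\section{Preliminaries}\label{se.prel}

All $C^*$-algebras and their homomorphisms are unital, and tensor products of $C^*$-algebras are minimal. We write $\Prob(Y)$ for the Borel probability measures on a compact metrizable space $Y$.

\subsection{Quantum groups and actions}

Let $(A,\Delta)$ be a compact quantum group, with Haar state $h$, dense Hopf $*$-algebra $\cA$, counit $\varepsilon$ and antipode $\kappa$. As in \cite{Chi15,CG20}, the antipode is taken to be bounded on $A$; this is part of the definition of a (D)-isometric action. Then $\kappa$ is an involutive $*$-preserving anti-automorphism of $A$, and $h\kappa=h$.

An \emph{action} on a compact metric space $(X,d)$ is a $*$-homomorphism $\rho:\cC(X)\to\cC(X)\otimes A$ such that $(\rho\otimes\id)\rho=(\id\otimes\Delta)\rho$ and $\rho(\cC(X))(1\otimes A)$ spans a dense subspace. Faithfulness will not be needed. For $x\in X$, a state $\psi$ and $\nu\in\Prob(X)$, put
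\[
 \rho_x(f)=\rho(f)(x)\in A,\qquad (P_\psi f)(x)=\psi(\rho_x(f)),\qquad \nu\triangleleft\psi=\nu\circ P_\psi .
\]
Points are identified with Dirac measures. A state is \emph{idempotent} if $(\psi\otimes\psi)\Delta=\psi$, in which case $P_\psi^2=P_\psi$. The Haar state is idempotent, and $\rho(P_hf)=P_hf\otimes1$.

Call a finite-dimensional self-adjoint subspace $F\subseteq\cC(X)$ \emph{regular} if $\rho(F)\subseteq F\otimes\cA$ and $(\id\otimes\varepsilon)\rho=\id$ on $F$. A finite sum of regular subspaces is regular, and the union of all of them is dense in $\cC(X)$ \cite[Theorem 1.5]{Pod95}.

\subsection{Actions on metric spaces}

\begin{definition}
A kernel $k\in\cC(X\times X)$ is \emph{invariant} if
\begin{equation}\label{eq.K}
 \rho_x(k(-,y))=\kappa\big(\rho_y(k(x,-))\big)\qquad\text{for all }x,y\in X.
\end{equation}
The set of invariant kernels is denoted by $\cK$. The action is \emph{(D)-isometric} if $d\in\cK$.
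\end{definition}

Both sides of \eqref{eq.K} are $*$-homomorphisms in $k$, because $\kappa$ is multiplicative on commutative subalgebras. Hence $\cK$ is a $C^*$-subalgebra of $\cC(X\times X)$. Until the end of Section~\ref{se.main} we fix a (D)-isometric action, and we write $d_x=d(x,-)$.

\begin{lemma}\label{le.mu}
There is a measure $\mu\in\Prob(X)$ of full support with $(\mu\otimes\id)\rho(f)=\mu(f)1$ for all $f\in\cC(X)$.
\end{lemma}
\begin{proof}
Choose $\mu_0$ of full support. The measure $\mu=\mu_0\triangleleft h$ has the required invariance. Let $\varphi\ge0$ be continuous on $\bR$ with $\varphi(0)>0$. Since $\varphi\circ d\in\cK$ and $h\kappa=h$, for each $y$ we have
\[
 \mu(\varphi\circ d_y)=\int h\rho_x(\varphi\circ d_y)\,d\mu_0(x)=h\rho_y\Big(\int\varphi\circ d_x\,d\mu_0(x)\Big).
\]
The function in the last parentheses is continuous and strictly positive, so $\mu(\varphi\circ d_y)>0$. Thus every ball has positive measure.
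\end{proof}

We fix such a $\mu$. For $x,y\in X$ let
\[
 [x,y]=\{(a,b)\in X\times X\mid k(a,b)=k(x,y)\text{ for all }k\in\cK\}.
\]
This is a closed set of pairs at distance $d(x,y)$. The next lemma extends \cite[Lemma 3.6]{Chi15} from $d$ to all invariant kernels, by the same idea.

\begin{lemma}\label{le.orth}
If $(a,b)\notin[x,y]$, there are real functions $f,g\in\cC(X)$, equal to $1$ near $a$ and near $b$ respectively, such that $\rho_x(f)\rho_y(g)=0$.
\end{lemma}
\begin{proof}
Choose a real $k\in\cK$ with $k(x,y)=0$ and $k(a,b)=1$. Let $\theta:\bR\to\bR$ be continuous, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Let $\varphi:\bR\to\bR$ be continuous, equal to $1$ near $0$, and of such small support that $k(-,y)<1/3$ on the support of $\varphi\circ d_x$. Put $f=\varphi\circ d_a$ and $g=\theta\circ k(a,-)$. Invariance of $\varphi\circ d$ and $\theta\circ k$ gives
\[
 \rho_x(f)\rho_y(g)=\kappa\rho_a(\varphi\circ d_x)\cdot\kappa\rho_a(\theta\circ k(-,y))
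 =\kappa\rho_a\big((\theta\circ k(-,y))(\varphi\circ d_x)\big)=0.\qedhere
\]
\end{proof}

\subsection{Couplings}

We use three standard facts about compact metrizable spaces.

First, a continuous surjection induces a surjection on probability measures. Second, two probability measures on $Y_1\times Y$ and $Y\times Y_2$ with the same marginal on $Y$ are marginals of one measure on $Y_1\times Y\times Y_2$. This is the gluing lemma \cite[Chapter 1]{Vil09}.

Third, let $Z\subseteq Y\times Y$ be closed and put $Z[S]=\{b\mid(a,b)\in Z\text{ for some }a\in S\}$. Then $\nu,\nu'\in\Prob(Y)$ have a coupling supported on $Z$ if and only if $\nu(S)\le\nu'(Z[S])$ for all closed $S$. This is Strassen's theorem \cite[Theorem 11]{Str65}; see also \cite[Theorem 2.1]{Chi15}. We need it in the following form.

\begin{lemma}\label{le.Hall}
Let $Q,Q'$ be projection-valued measures on $Y$, acting on the same Hilbert space, and let $Z\subseteq Y\times Y$ be closed. Suppose that each point outside $Z$ has an open neighborhood $U\times U'$ with $Q(U)Q'(U')=0$. Then, for every unit vector $\Omega$, the measures $\langle\Omega,Q(-)\Omega\rangle$ and $\langle\Omega,Q'(-)\Omega\rangle$ have a coupling supported on $Z$.
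\end{lemma}
\begin{proof}
Let $S,T$ be closed with $(S\times T)\cap Z=\emptyset$. Cover $S\times T$ by finitely many boxes as in the statement. Partition $S$ and $T$ into finitely many Borel pieces so that each product of two pieces lies in one box. Summing over the pieces gives $Q(S)Q'(T)=0$. The complement of the closed set $Z[S]$ is an increasing union of such sets $T$. Therefore $Q(S)\le Q'(Z[S])$, and Strassen's theorem applies.
\end{proof}

\section{Planar partition functions}\label{se.planar}

Let $F$ be a regular subspace, and choose a basis $e_1,\dots,e_N$ of real functions that is orthonormal in $L^2(\mu)$. Write $\rho(e_j)=\sum_ie_i\otimes u_{ij}$. The entries $u_{ij}$ are self-adjoint, and the matrix $u$ is invertible with inverse $(\kappa(u_{ij}))$. Invariance of $\mu$, applied to the products $e_je_l$, gives $u^tu=1$. Consequently
\begin{equation}\label{eq.u}
 u^tu=uu^t=1,\qquad \kappa(u_{ij})=u_{ji}.
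\end{equation}
A scalar tensor $(t_{i_1\dots i_n})$ is called \emph{invariant} if
\begin{equation}\label{eq.inv}
 \sum_{i_1,\dots,i_n}t_{i_1\dots i_n}\,u_{i_1j_1}\cdots u_{i_nj_n}=t_{j_1\dots j_n}1
 \qquad\text{for all }j_1,\dots,j_n.
\end{equation}
The order of the indices matters, since $A$ need not be commutative.

\begin{theorem}\label{th.planar}
Let $(H,W)$ be a rooted graph with $H^W$ planar. List the roots $w_1,\dots,w_n$ in the cyclic order of the edges at $\infty$ in a planar embedding. Orient the edges of $H$, choose $k_{vw}\in\cK$ for each edge, and put
\[
 t(f_1,\dots,f_n)=\int_{X^V}\prod_{vw\in E}k_{vw}(z_v,z_w)\prod_{i=1}^nf_i(z_{w_i})\,d\mu^{\otimes V}(z).
\]
Then the tensor $(t(e_{i_1},\dots,e_{i_n}))$ is invariant for every regular subspace $F$.
\end{theorem}

The proof reduces to a finite computation by means of two lemmas. For $k\in\cC(X\times X)$ write $(T_kf)(x)=\int k(x,y)f(y)\,d\mu(y)$ and $K^F_{ij}=\mu(e_i\,T_ke_j)$.

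\begin{lemma}\label{le.matrix}
A kernel $k$ is invariant if and only if the tensor $K^F$ is invariant for every regular $F$. In that case
\begin{equation}\label{eq.T}
 \rho(T_ke_j)=\sum_iT_ke_i\otimes u_{ij}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq.u} we have $e_i(x)1=\sum_lu_{il}\rho_x(e_l)$. Multiplying by $\rho_x(f)$ and integrating gives
\begin{equation}\label{eq.int}
 \int e_i(x)\rho_x(f)\,d\mu(x)=\sum_lu_{il}\,\mu(e_lf),\qquad f\in\cC(X).
\end{equation}
Integrate the two sides of \eqref{eq.K} against $e_i(x)e_j(y)$. By \eqref{eq.int} and \eqref{eq.u}, the results are $(uK^F)_{ij}$ and $(K^Fu)_{ij}$. Both sides of \eqref{eq.K} are continuous in $(x,y)$, the measure $\mu$ has full support, and the regular subspaces have dense union. So \eqref{eq.K} holds exactly when $uK^F=K^Fu$ for all $F$. By \eqref{eq.u} this is the invariance of $K^F$.

Integrating \eqref{eq.K} against $e_j(y)$ alone, and using \eqref{eq.int} on the right, gives \eqref{eq.T}.
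\end{proof}

\begin{lemma}\label{le.approx}
The invariant kernels that lie in $F\otimes F$ for some regular $F$ are uniformly dense in $\cK$.
\end{lemma}
\begin{proof}
Let $\varphi\ge0$ be continuous with $\varphi(0)>0$, and put $m=T_{\varphi\circ d}1$. This function is strictly positive, and $\rho(m)=m\otimes1$ by \eqref{eq.T}. Set $a(x,y)=\varphi(d(x,y))/m(x)$ and $e_j'=T_ae_j$. Again by \eqref{eq.T},
\[
 \rho(e'_j)=\sum_ie'_i\otimes u_{ij},
\]
so the real functions $e'_j$ span a regular subspace.

Given $k\in\cK$, consider $k'=\sum_{i,j}K^F_{ij}\,e'_i\otimes e'_j$. For this kernel the two sides of \eqref{eq.K} are
\[
 \sum_{i,j} e'_i(x)(uK^F)_{ij}e'_j(y)\quad\text{and}\quad\sum_{i,j} e'_i(x)(K^Fu)_{ij}e'_j(y),
\]
so $k'\in\cK$. As $F$ increases, $\sum K^F_{ij}\,e_i\otimes e_j$ tends to $k$ in $L^2(\mu\otimes\mu)$. Since $a$ is bounded, $k'$ tends uniformly to
\[
 (x,y)\longmapsto\iint a(x,x')\,k(x',y')\,a(y,y')\,d\mu(x')\,d\mu(y').
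\]
Each $a(x,-)$ is a probability density. Hence this last kernel is uniformly close to $k$ when $\varphi$ has small support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.planar}]
Invariant tensors are closed under three operations. The first is the tensor product. The second is contraction of two consecutive indices, because $uu^t=1$. The third is cyclic rotation of the indices. To check the last one, multiply \eqref{eq.inv} on the left by $u_{lj_1}$ and on the right by $u_{lm}$, and sum over $j_1$ and $l$. By \eqref{eq.u} the result is
\[
 \sum_{l,i_2,\dots,i_n}t_{li_2\dots i_n}\,u_{i_2j_2}\cdots u_{i_nj_n}u_{lm}=t_{mj_2\dots j_n}1.
\]
Moreover, the symmetric tensors $(\mu(e_{i_1}\cdots e_{i_p}))$ are invariant, because $\rho$ is multiplicative and preserves $\mu$.

By Lemma~\ref{le.approx}, and after enlarging $F$, we may assume that every $k_{vw}$ lies in $F\otimes F$. Its coefficient matrix is then invariant by Lemma~\ref{le.matrix}. Expanding the integral shows that $t(e_{i_1},\dots,e_{i_n})$ is the contraction of a network of invariant tensors drawn on the sphere. There is a tensor $(\mu(e_{j_1}\cdots e_{j_p}))$ at each vertex of $H$ and a coefficient matrix in the middle of each edge of $H$. The edges going to $\infty$ carry the free indices. Read the indices around each node in their cyclic order, using a fixed orientation of the sphere.

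Contract the edges of a spanning tree of the network, one at a time. Each step is a composition of the three operations, so we arrive at a single node carrying an invariant tensor. The remaining edges are loops and the $n$ free edges. The side of a loop that does not contain $\infty$ contains no free edge. An innermost loop therefore joins two cyclically consecutive indices, and contracting it preserves invariance. After all loops have been removed, the free indices occur in the cyclic order $i_1,\dots,i_n$, provided the orientation was chosen suitably. A final rotation finishes the proof.
\end{proof}

\section{Main results}\label{se.main}

\begin{theorem}\label{th.main}
Let $(H,W)$ be a rooted graph. Let $A$ act (D)-isometrically on a compact metric space $X$, let $x\in X^V$, and let $\psi$ be a state of $A$. An $(H,W)$-coupling for $x$ and $\psi$ exists in each of the following cases:
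\begin{enumerate}
\item[(a)] $\psi=h$ and $H$ is planar;
\item[(b)] $\psi$ is idempotent and $H^W$ is planar;
\item[(c)] $\psi$ is arbitrary, $H^W$ is planar and $(H,W)$ has no rooted triangle.
\end{enumerate}
In each case the condition on the graph is necessary. If it fails, there are a faithful (D)-isometric action on a finite metric space, a configuration, and a state of the stated kind for which no $(H,W)$-coupling exists.
\end{theorem}

Existence is proved in this section and necessity in the next. We first note a consequence for multi-marginal transport. For a continuous $\Phi:\bR^E\to\bR$ and measures $\nu_w\in\Prob(X)$, $w\in W$, let
\[
 T_\Phi\big((\nu_w)\big)=\inf_\pi\int\Phi\big((d(z_v,z_w))_{vw\in E}\big)\,d\pi(z),
\]
where $\pi\in\Prob(X^V)$ has marginal $\pi_w=\nu_w$ at every root.

\begin{corollary}\label{cor.main}
In each of the cases (a)--(c), $T_\Phi\big((\nu_w\triangleleft\psi)\big)\le T_\Phi\big((\nu_w)\big)$.
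\end{corollary}
\begin{proof}
Consider those $\pi\in\Prob(X^V)$ for which some $\pi'\in\Prob(X^V)$ has the same joint law of edge lengths and satisfies $\pi'_w=\pi_w\triangleleft\psi$ for $w\in W$. They form a convex set, which is weak$^*$ closed by compactness. It contains the Dirac measures by Theorem~\ref{th.main}, so it is all of $\Prob(X^V)$.
\end{proof}

A single edge with $\Phi(r)=|r|^p$ gives the contraction of Wasserstein distances in \cite[Corollary 3.2]{Chi15}.

For cases (a) and (b) we need to recognize the measures $x\triangleleft\psi$.

\begin{lemma}\label{le.idem}
Let $\psi$ be idempotent, with GNS vector $\Omega$. Put $P=P_\psi$ and $B=P(\cC(X))$.
\begin{enumerate}
\item[(1)] $B$ is a $C^*$-subalgebra. For $g\in B$, $f\in\cC(X)$ and $y\in X$ we have $\rho_y(g)\Omega=g(y)\Omega$ and $P(gf)=gPf$.
\item[(2)] For each $y\in X$ there is $b_y\in B$, with $b_y\ge0$ and $b_y(y)=0$, such that every $P$-invariant probability measure supported on $\{b_y=0\}$ equals $y\triangleleft\psi$.
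\end{enumerate}
\end{lemma}
\begin{proof}
The space $B$ is the closed self-adjoint space of fixed points of $P$. For real $g\in B$ we have
\[
 \|\rho_y(g)\Omega-g(y)\Omega\|^2=P(g^2)(y)-g(y)^2 .
\]
The right side is continuous and non-negative, and it has $\mu$-integral zero because $\mu P=\mu$. So it vanishes identically, and (1) follows.

For (2), take a dense sequence $(g_j)$ in the unit ball of $B$ and put $b_y=\sum_j2^{-j}|g_j-g_j(y)|$. Every function in $B$ is constant on $\{b_y=0\}$. If $\nu=\nu P$ is supported there, then $\nu(f)=\nu(Pf)=(Pf)(y)$ for all $f$.
\end{proof}

For case (c) we need a refinement of the two-point theorem.

\begin{lemma}\label{le.two}
For all $y,y'\in X$ and every state $\psi$, the measures $y\triangleleft\psi$ and $y'\triangleleft\psi$ have a coupling supported on $[y,y']$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le.Hall} to the spectral measures of $\rho_y$ and $\rho_{y'}$ in the GNS representation of $\psi$. Its hypothesis holds by Lemma~\ref{le.orth}.
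\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{th.main}]
We may assume that $H$ has an edge. Put
\[
 \ell(z)=\sum_{vw\in E}|d(z_v,z_w)-d(x_v,x_w)|,\qquad z\in X^V .
\]
For every $\lambda>0$, the function $e^{-\lambda\ell}$ is a product of invariant kernels, one for each edge.

\medskip\noindent\emph{Cases (a) and (b).}
With the notation of Lemma~\ref{le.idem}, let $c(z)=\ell(z)+\sum_{w\in W}b_{x_w}(z_w)$. Let $\pi_\lambda$ be the probability measure proportional to $e^{-\lambda c}\mu^{\otimes V}$. Since $c(x)=0$ and $\mu$ has full support, for every $\delta>0$ we have
\[
 \pi_\lambda\{c>\delta\}\le\frac{e^{-\lambda\delta/2}}{\mu^{\otimes V}\{c<\delta/2\}}\longrightarrow0\qquad(\lambda\to\infty).
\]
Any weak$^*$ limit point $\pi$ of the $\pi_\lambda$ is thus supported on $\{c=0\}$. It suffices to show that the marginals of $\pi_\lambda$ at the roots are $P$-invariant. The same is then true for $\pi$, and Lemma~\ref{le.idem}(2) identifies its marginals as $x_w\triangleleft\psi$.

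In case (a), each $g\in B$ satisfies $\rho(g)=g\otimes1$, so $g\otimes1$ and $1\otimes g$ belong to $\cK$. We can therefore absorb each factor $\exp(-\lambda b_{x_w}(z_w))$ into the kernel of an edge at $w$. For any single vertex $v$ the graph $H^{\{v\}}$ is planar. Theorem~\ref{th.planar}, applied to $(H,\{v\})$, says that the marginal $\nu$ of $\pi_\lambda$ at $v$ satisfies $(\nu\otimes\id)\rho(f)=\nu(f)1$ on every regular subspace. Hence $\nu P=\nu$.

In case (b), let $t$ be the form of Theorem~\ref{th.planar} associated with $e^{-\lambda\ell}$. Any root can be taken as $w_1$. We claim that
\begin{equation}\label{eq.claim}
 t(f,g_2,\dots,g_n)=t(Pf,g_2,\dots,g_n)\qquad\text{for }f\in\cC(X),\ g_2,\dots,g_n\in B.
\end{equation}
The operator $P$ preserves regular subspaces, so by density we may assume that all the functions lie in one regular $F$. Write $f=\sum_jf^je_j$ and $(uf)^i=\sum_ju_{ij}f^j$, so that $\rho(f)=\sum_ie_i\otimes(uf)^i$. Invariance of $t$ gives
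\[
 t(f,g_2,\dots,g_n)1=\sum_{i_1,\dots,i_n}t(e_{i_1},\dots,e_{i_n})\,(uf)^{i_1}(ug_2)^{i_2}\cdots(ug_n)^{i_n}.
\]
For $g\in B\cap F$, Lemma~\ref{le.idem}(1) and linear independence of the $e_i$ give $(ug)^i\Omega=g^i\Omega$. Apply the displayed identity to $\Omega$, and replace the last $n-1$ factors by scalars, starting from the right. Taking the inner product with $\Omega$ yields \eqref{eq.claim}, since $\psi((uf)^i)=(Pf)^i$.

Now take $g_i=\exp(-\lambda b_{x_{w_i}})\in B$. Up to normalization, the marginal of $\pi_\lambda$ at $w_1$ is $f\mapsto t(g_1f,g_2,\dots,g_n)$. It is $P$-invariant by \eqref{eq.claim} and the identity $P(g_1f)=g_1Pf$.

\medskip\noindent\emph{Case (c) with at most two roots.}
Suppose first that $W=\{v,w\}$ with $v\ne w$. Define
\[
 m(a,b)=\min\{\ell(z)\mid z_v=a,\ z_w=b\},\qquad
 k_\lambda(a,b)=\int e^{-\lambda\ell(z)}\,d\mu^{\otimes(V\setminus W)},
\]
where $z_v=a$ and $z_w=b$ in the integral. Theorem~\ref{th.planar} and Lemma~\ref{le.matrix} show that $k_\lambda\in\cK$. As $k_\lambda$ is strictly positive, $m_\lambda=-\lambda^{-1}\log k_\lambda$ also lies in $\cK$.

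Given $\delta>0$, choose $r>0$ such that $\ell$ changes by at most $\delta$ when every coordinate moves by at most $r$. By compactness, the balls of radius $r$ have $\mu$-measure at least some $\gamma>0$. Restricting the integral to a product of balls around a minimizer gives
\[
 m\le m_\lambda\le m+\delta+\lambda^{-1}|V|\log(1/\gamma).
\]
Thus $m_\lambda\to m$ uniformly, and $m\in\cK$. Since $m(x_v,x_w)=0$, it follows that $m$ vanishes on $[x_v,x_w]$. The coupling of Lemma~\ref{le.two} is therefore supported on $\{m=0\}$. Lift it along the continuous surjection
\[
 \{\ell=0\}\longrightarrow\{m=0\},\qquad z\longmapsto(z_v,z_w).
\]
The lift is an $(H,W)$-coupling.

If $W=\{w\}$, attach a new leaf $w'$ to $w$, make it a second root, and put $x_{w'}=x_w$. The planarity condition still holds. Apply the preceding case and forget $z_{w'}$.

\medskip\noindent\emph{Case (c) in general.}
We use induction on $|V|$, and may assume that there are three distinct roots. By \cite[Lemma 5]{WL10}, if three vertices of a graph do not lie in the three sets of a triangle minor, then there is a vertex $v$ such that no two of them lie in the same component of $H-v$. So at least two components of $H-v$ contain roots. We can thus write $H=H_1\cup H_2$, where the $H_i=(V_i,E_i)$ are connected, $V_1\cap V_2=\{v\}$, and both sets $V_i\setminus\{v\}$ meet $W$.

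Put $W_i=(W\cap V_i)\cup\{v\}$. Contracting $V_{3-i}$ to the vertex $v$ turns $H^W$ into $H_i^{W_i}$, which is therefore planar. A rooted triangle of $(H_i,W_i)$ would give one of $(H,W)$, by adding $V_{3-i}$ to the set containing $v$, if there is such a set. Hence both $(H_i,W_i)$ satisfy the hypothesis of (c), and they have couplings by induction. These couplings have the same marginal $x_v\triangleleft\psi$ at $v$. Gluing them along this coordinate gives an $(H,W)$-coupling.
\end{proof}

\begin{remark}
The coupling in Lemma~\ref{le.two} does not depend on a graph. The proof above shows that it lifts to every rooted graph with two roots and planar $H^W$, for every configuration placing the roots at $y,y'$.
\end{remark}

Tracial states allow cycles, even when every marginal is prescribed. Recall that a \emph{$2$-tree} is built from a triangle by repeatedly joining a new vertex to both ends of an existing edge.

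\begin{theorem}\label{th.trace}
Let $H$ be a connected subgraph of a $2$-tree in which every triangle has an edge lying in no other triangle. Then an $(H,V)$-coupling exists for every configuration and every tracial state $\tau$. This applies in particular to all cycles and to all the graphs $K_{2,n}$.
\end{theorem}
\begin{proof}
Extending the configuration arbitrarily, we may assume that $H$ is the $2$-tree itself. Left and right multiplications commute on $L^2(A,\tau)$. For $p,q\in X$ we therefore have a $*$-representation of $\cC(X\times X)$ in which $f\otimes g$ acts by $\xi\mapsto\rho_p(f)\,\xi\,\rho_q(g)$. Let $Q_{pq}$ be its spectral measure. The vector $1$ gives a probability measure $\pi_{pq}$ with
\[
 \pi_{pq}(f\otimes g)=\tau(\rho_p(f)\rho_q(g)).
\]
Its marginals are $p\triangleleft\tau$ and $q\triangleleft\tau$, and interchanging its coordinates gives $\pi_{qp}$. By Lemma~\ref{le.orth} it is supported on pairs at distance $d(p,q)$.

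Given three points $p,q,q'$, apply Lemma~\ref{le.Hall} to $Q_{pq}$, $Q_{pq'}$ and
\[
 Z=\{((a,b),(a',b'))\mid a=a',\ d(b,b')=d(q,q')\}.
\]
To verify the hypothesis, take small product neighborhoods of $(a,b)$ and $(a',b')$. If $a\ne a'$, the spectral projections coming from the left action are orthogonal. If $d(b,b')\ne d(q,q')$, those coming from the right action are orthogonal by Lemma~\ref{le.orth}. We obtain a random triple with the same three distances as $(p,q,q')$, whose laws on two of the edges are $\pi_{pq}$ and $\pi_{pq'}$.

Make this construction for each triangle of $H$, choosing the third edge $qq'$ to be one that lies in no other triangle. Then any two triangles with a common edge induce the same law on that edge. Glue the triples in the order in which the $2$-tree was built.
\end{proof}

\section{Necessity of the conditions}\label{se.ex}

We begin with three points. Recall from \cite{Wan98} that $\cC(S_4^+)$ is the universal $C^*$-algebra generated by projections $u_{ia}$, $0\le i,a\le3$, whose rows and columns sum to $1$. Its antipode is bounded and satisfies $\kappa(u_{ia})=u_{ai}$.

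On four equidistant points, $S_4^+$ admits couplings for every graph, because the matrix $(\psi(u_{ia}))$ is an average of permutation matrices. The following example shows that this property is lost in a product. The idea of adding up independent copies was suggested by Tsirelson's inequality for three non-commuting observables with sum zero \cite{Tsi06}.

\begin{proposition}\label{pr.three}
Let $X=\{0,1,2,3\}^2$ carry the Hamming metric, and let $A=\cC(S_4^+)\otimes\cC(S_4^+)$ act by $\rho_{(i,j)}(1_{\{(a,b)\}})=u_{ia}\otimes u_{jb}$. This action is faithful and (D)-isometric. For the points $y_i=(i,i)$, $i=0,1,2$, there is a state $\psi$ such that the three measures $y_i\triangleleft\psi$ have no coupling preserving all three distances.
\end{proposition}
\begin{proof}
Faithfulness is clear. Condition (D) follows from the formula
\[
 \rho_{(i,j)}(d_{(a,b)})=2-u_{ia}\otimes1-1\otimes u_{jb}.
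\]

The points $y_i$ are pairwise at distance $2$. Put $S=\{0,3\}^2$ and $T=\{1,2\}^2$. If $z_0,z_1,z_2$ are pairwise at distance $2$ and $z_1,z_2\in S$, then $z_0\in T$. Every such triple therefore satisfies $1_S(z_1)+1_S(z_2)\le1+1_T(z_0)$. Put $p_i=u_{i0}+u_{i3}$. If couplings existed for all states, we would have
\begin{equation}\label{eq.Bell}
 p_1\otimes p_1+p_2\otimes p_2\le1+(1-p_0)\otimes(1-p_0).
\end{equation}

We test this inequality in the Pauli representation of \cite{BC08}. Let $\sigma_0=1$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_3$ diagonal and $\sigma_1\sigma_2=\mathrm i\sigma_3$. Choose a unit vector $\xi\in\bC^2$ with $\langle\xi,\sigma_j\xi\rangle=1/\sqrt3$ for $j=1,2,3$, and a unitary $U$ with first column $\xi$. Inner products are linear in the second variable. Represent $u_{ia}$ on the Hilbert space $M_2(\bC)$ by the projection onto $\bC\sigma_iU\sigma_a$. These vectors form an orthogonal basis when either $i$ or $a$ is fixed, so the defining relations hold.

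The range of $p_i$ consists of the matrices $\sigma_iUD$ with $D$ diagonal. Hence the copy of $\bC^2$ formed by the matrices with zero second column is invariant under each $p_i$. On it, $p_i$ is the projection onto $\xi_i=\sigma_i\xi$. With $r=1-\xi\xi^*$ we have
\[
 \langle\xi_1,\xi_2\rangle=\frac{\mathrm i}{\sqrt3},\qquad
 \langle\xi_1,r\xi_2\rangle=\frac{\mathrm i}{\sqrt3}-\frac13,\qquad
 \langle\xi_1,r\xi_1\rangle=\langle\xi_2,r\xi_2\rangle=\frac23 .
\]
Put $\eta_j=\xi_j\otimes\xi_j$ and $R=r\otimes r$. Inequality \eqref{eq.Bell} implies $\eta_1\eta_1^*+\eta_2\eta_2^*\le1+R$. Equivalently, the Gram matrix of the two vectors $(1+R)^{-1/2}\eta_j$ has norm at most $1$. But $(1+R)^{-1}=1-R/2$, so this Gram matrix is
\[
 \frac19\begin{pmatrix}7&-2+\mathrm i\sqrt3\\-2-\mathrm i\sqrt3&7\end{pmatrix}.
\]
Its norm is $(7+\sqrt7)/9>1$, a contradiction.
\end{proof}

The remaining examples rest on a theorem of Arkhipov \cite{Ark12}, which he deduced from Mermin's square and pentagram \cite{Mer93} and Kuratowski's theorem. It states that the edges of a connected non-planar graph can be labelled by signed tensor products $g_e$ of Pauli matrices with two properties. The labels at each vertex $v$ commute and have product $s_v=\pm1$, and $\prod_vs_v=-1$.

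\begin{proposition}\label{pr.nonplanar}
If $H$ is non-planar, there is a faithful (D)-isometric action on a finite metric space, and a configuration, with no $(H,W)$-coupling for the Haar state. If $H^W$ is non-planar, the same holds for some idempotent state.
\end{proposition}
\begin{proof}
Take a labelling as above, of $H$ in the first case and of $H^W$ in the second. Let $\Gamma$ be the finite group generated by the labels and the matrix $J=-1$. For each vertex $v$, let $\Gamma_v$ be generated by $J$ and the labels at $v$. This is an elementary abelian $2$-group, so its characters take the values $\pm1$. We regard $s_v$ as an element of $\{1,J\}$.

In the first case put $L=\{1\}$. In the second, choose a character $\chi$ of $\Gamma_\infty$ with $\chi(J)=-1$. For each edge $e$ at $\infty$ with $\chi(g_e)=-1$, replace $g_e$ by $Jg_e$. Each replacement changes two of the $s_v$, so their product is unchanged. Let $L$ be generated by the new labels at $\infty$. Then $L\subseteq\ker\chi$, which forces $s_\infty=1$. In both cases we now have
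\begin{equation}\label{eq.parity}
 J\notin L,\qquad\prod_{v\in V}s_v=J,
\end{equation}
where $V$ is, as always, the vertex set of $H$.

Let $X$ be the disjoint union of the dual groups $\widehat\Gamma_v$, $v\in V$. Choose distinct numbers $r_{vw}\in(1,2)$ for the edges of $H$. Put $d(\chi,\chi')=r_{vw}$ if $vw\in E$ and the characters $\chi\in\widehat\Gamma_v$, $\chi'\in\widehat\Gamma_w$ agree on $\Gamma_v\cap\Gamma_w$. Give all other pairs of distinct points distance $2$. This is a metric, since its non-zero values lie in $(1,2]$.

Let $A=C^*(\Gamma)$, with $\Delta(g)=g\otimes g$ and $\kappa(g)=g^{-1}$. For $g\in\Gamma_v$, let $\hat g$ be the function $\chi\mapsto\chi(g)$ on $\widehat\Gamma_v$. The formula $\rho(\hat g)=\hat g\otimes g$ on each component defines an action. It is faithful because the groups $\Gamma_v$, $v\in V$, generate $\Gamma$. For any $v,w\in V$, possibly equal, the restriction of $d$ to $\widehat\Gamma_v\times\widehat\Gamma_w$ depends only on the product of the two characters on $\Gamma_v\cap\Gamma_w$. Fourier expansion gives
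\[
 d(\chi,\chi')=\sum_{g\in\Gamma_v\cap\Gamma_w}c_g\,\chi(g)\chi'(g)
\]
for suitable constants $c_g$. Both sides of \eqref{eq.K} for $k=d$ are then equal to $\sum_gc_g\,\chi(g)\chi'(g)\,g$. So the action is (D)-isometric.

The indicator function of the subgroup $L$ defines an idempotent state $\psi$ on $A$, which is the Haar state in the first case. Let $x_v$ be the trivial character of $\Gamma_v$, and suppose that $z$ is an $(H,W)$-coupling. For a root $w$, almost surely $z_w\in\widehat\Gamma_w$, and
\[
 \mathbb E\,z_w(g)=1_L(g)\qquad(g\in\Gamma_w).
\]
In particular $z_w(J)=-1$ with probability $1/2$. In the second case, also $z_w(g_{w\infty})=1$ almost surely.

The numbers $r_{vw}$ are distinct and $H$ is connected. Preservation of the edge lengths therefore forces $z_v\in\widehat\Gamma_v$ for every $v\in V$. It also forces $z_v$ and $z_w$ to agree on $J$ and on $g_{vw}$ whenever $vw\in E$. So with probability $1/2$ we have $z_v(J)=-1$ for all $v$. On this event \eqref{eq.parity} gives
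\[
 -1=\prod_{v\in V}z_v(s_v)=\prod_{v\in V}\ \prod_{e\ni v}z_v(g_e).
\]
In the last product each edge of $H$ contributes two equal signs, and each edge to $\infty$ contributes $1$. The product is thus $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th.main}]
Proposition~\ref{pr.nonplanar} shows that the planarity conditions in (a), (b) and (c) are necessary. Suppose now that $(H,W)$ has a rooted triangle. Since $H$ is connected, its three sets can be enlarged to a partition $V=V_0\sqcup V_1\sqcup V_2$ into connected sets. Take the action and the state of Proposition~\ref{pr.three}, and put $x_v=y_i$ for $v\in V_i$.

Edges inside $V_i$ have length zero, so an $(H,W)$-coupling would be almost surely constant on each $V_i$. Its value there would have law $y_i\triangleleft\psi$, because $V_i$ contains a root. The three values would be pairwise at distance $2$, because the sets are pairwise adjacent. This contradicts Proposition~\ref{pr.three}.
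\end{proof}

The graph $K_{2,3}$, with every vertex a root, admits couplings for all tracial states but not for all idempotent ones. The Haar state is tracial here, so the graphs that work for all tracial states must be planar. This condition and Theorem~\ref{th.trace} leave a gap, which we have not closed.

\begin{question}
For which connected graphs $H$ does every tracial state of every (D)-isometric action admit $(H,V)$-couplings? Is $K_4$ one of them?
\end{question}

\end{document}
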